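\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\QED}{\nopagebreak\par\hfill{\bf Q. E. D.}\par}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}
\title{On the degrees of Nash automorphisms\\ of semi-algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents
\parskip 1.5mm

\section{Introduction}

For a domain $D\subset\C^n$ we write $\Aut(D)$ for its group of
biholomorphic self-maps, with the compact-open topology. Each point $v\in D$
gives a map
$$C_v\colon \Aut(D)\to D\times\Gl(n),\qquad C_v(f):=(f(v),f'(v)).$$
We start from a classical result of H.~Cartan (see Narasimhan \cite{N},
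Chapters~5 and~9).

\begin{Th}\label{cartan}
If $D$ is bounded, then $\Aut(D)$ is a Lie group which acts
real-analytically on $D$, and each $C_v$ is a homeomorphism onto its image.
\end{Th}

D.~Zaitsev \cite{Z1} found an algebraic counterpart of this theorem for
semi-algebraic domains, that is, for domains described by finitely many real
polynomial inequalities. Our purpose is to give a short proof of his result
in its full generality. The proof rests on a single estimate: the algebraic
automorphisms have bounded degree.

\begin{Def}
The {\bf degree} $\deg h$ of a holomorphic function $h$ on a domain in $\C^n$
is the least total degree of a non-zero polynomial $P(z,t)$ with
$P(z,h(z))\equiv0$. It is infinite if there is no such polynomial. The degree
of a holomorphic map is the largest degree of its components.
\end{Def}

By the identity theorem, the degree can be read off from the germ at any one
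point. Two examples show what kind of estimate can be expected.

{\bf Example 1.} The domain $\{|z_1|<1\}\subset\C^2$ has Levi-flat boundary.
Its automorphisms $(z_1,z_2+z_1^m)$ have arbitrarily large degree. So some
non-degeneracy must be assumed.

{\bf Example 2.} The domain $\{|z_1|^2+|z_2-z_1^m|^2<1\}$ is polynomially
equivalent to the ball. Interchanging the coordinates of the ball gives the
automorphism $(z_2-z_1^m,\ z_1+(z_2-z_1^m)^m)$, of degree $m^2$. So the bound
must depend on the degree of the boundary.

The results are stated in the language of Nash groups.

\begin{Def}
A real analytic map on an open semi-algebraic subset of $\R^m$ is {\bf Nash}
if each of its real components $h$ satisfies a non-trivial polynomial
equation $q(x,h(x))\equiv0$. A {\bf Nash manifold} is given by a finite atlas
of open semi-algebraic sets with Nash transition maps. It is {\bf affine} if
it has a Nash embedding, with locally closed image, into a Euclidean space.
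A {\bf Nash group} is a group and a Nash manifold for which
$(a,b)\mapsto ab^{-1}$ is Nash.
\end{Def}

The case of a smooth boundary is the easiest to state. Following Diederich
and Forn\ae ss, call a bounded domain $D$ {\em algebraic} if it is a
component of $\{r<0\}$, where $r$ is a real polynomial without critical
points on $\partial D$.

\begin{Th}[Zaitsev]\label{smooth}
If $D\subset\C^n$, $n>1$, is an algebraic domain, then $\Aut(D)$ is an affine
Nash group with a Nash action on $D$. In particular, it has finitely many
connected components.
\end{Th}

In general only one good boundary point is needed.

\begin{Def}\label{levi}
A domain $D$ is {\bf Levi-non-degenerate} if, near some point
$x_0\in\partial D$, it has the form $\{\varphi<0\}$, where $\varphi$ is of
class $C^2$, $d\varphi\ne0$, and the Levi form of $\varphi$ is non-degenerate
on the complex tangent space of $\partial D$ at $x_0$.
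\end{Def}

Let $\Aut_a(D)$ consist of those $f\in\Aut(D)$ which are Nash maps. Here is
the main theorem of \cite{Z1}.

\begin{Th}[Zaitsev]\label{main}
For a bounded, semi-algebraic, Levi-non-degenerate domain $D\subset\C^n$,
$n>1$, the following hold.
\begin{enumerate}
\item The subgroup $\Aut_a(D)$ is closed in $\Aut(D)$, hence a Lie subgroup.
\item There is exactly one affine Nash group structure on $\Aut_a(D)$ for
which the action on $D$ is Nash.
\item Each map $C_v$, $v\in D$, is a Nash isomorphism of $\Aut_a(D)$ onto its
image in $D\times\Gl(n)$.
\end{enumerate}
\end{Th}

This implies Theorem~\ref{smooth}. Indeed, an algebraic domain is strictly
pseudoconvex at a boundary point farthest from the origin, and it satisfies
$\Aut(D)=\Aut_a(D)$ by a theorem of Diederich and Forn\ae ss \cite{DF}. Their
theorem plays no further role here.

We deduce Theorem~\ref{main} from the following estimate, in which $D$ need
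not be bounded.

\begin{Th}\label{bound}
Let $D\subset\C^n$, $n>1$, be a semi-algebraic Levi-non-degenerate domain,
and let $d$ be the degree of a non-zero real polynomial vanishing on
$\partial D$. Then every $f\in\Aut_a(D)$ satisfies
$$\deg f\le N(n,d):=(k+1)d^k,\qquad k=2n^2+3n.$$
\end{Th}

{\bf Remark on earlier work.} As in \cite{Z1}, the geometry comes from
S.~Webster's proof \cite{W} that local biholomorphisms between
Levi-non-degenerate algebraic hypersurfaces are algebraic.
Equations~(\ref{B}) below express his description of a map along one Segre
variety. Equations~(\ref{A}) and~(\ref{C}) extend to all dimensions the
construction which he uses for $n=2$ (see also \cite{Z1}, Section~4.2).
Sharipov and Sukhov \cite{SS} also write a non-singular polynomial system
along one Segre variety, and then appeal to a theorem on separate
algebraicity. Germs of maps between much more general CR manifolds have been
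parametrized by their jets, through iterated reflection of higher derivatives
(\cite{BER1}, \cite{BER2}, \cite{Z2}, \cite{GM}). For strongly pseudoconvex
algebraic domains, Huang and Ji \cite{HJ} obtain quantitative results on
$\Aut(D)$ from Cartan--Chern--Moser theory.

The link between bounded degree and Nash group structures appears, for
birational automorphisms, in Huckleberry and Zaitsev \cite{HZ}, where
Theorem~\ref{main} serves as an input. The principle behind
Section~\ref{definable}, that Nash functions of bounded degree form a
semi-algebraic family, goes back to Ramanakoraisina \cite{R}. The dimension
count in Lemma~\ref{elim} is a crude form of Perron's theorem on algebraic
dependence \cite{P}; Wooley \cite{Wo} applied such a count to non-singular
solutions of polynomial systems (see also \cite{BSVX}).

None of these results is assumed below. Our contribution is to put Webster's
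construction into one non-singular polynomial system, valid for all $n>1$,
and to observe that Theorem~\ref{main} requires only the size and the degree
of this system.

\section{Semi-algebraic sets and algebraic functions}

A subset of $\R^m$ is {\em semi-algebraic} if it is a finite Boolean
combination of sets $\{q<0\}$ and $\{q=0\}$ with $q$ a real polynomial. A map
is semi-algebraic if its graph is. At a point where none of the non-zero
polynomials in such a description vanishes, their signs are locally constant.
Hence their product vanishes on the boundary of the set, and a number $d$ as
in Theorem~\ref{bound} always exists.

We need three textbook facts from real algebraic geometry.

\begin{Th}[Tarski--Seidenberg; \cite{BCR}, Section 2.2]\label{TS}
A set defined from semi-algebraic sets by a first-order formula, that is, by
Boolean operations and quantifiers over real variables, is semi-algebraic.
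\end{Th}

\begin{Th}[Cell decomposition; \cite{D}, Chapter 3]\label{cell}
Every semi-algebraic subset of $\R^a\times\R^b$ is a finite union of
semi-algebraic sets whose fibres over points of $\R^a$ are all connected or
empty.
\end{Th}

\begin{Prop}[\cite{BCR}, Sections 8.1 and 9.3; \cite{S}, Chapter I]\label{nash}
A semi-algebraic real analytic submanifold of $\R^m$ is an affine Nash
manifold. A map between Nash manifolds is Nash if and only if it is real
analytic and semi-algebraic (in the charts).
\end{Prop}

In particular, $\Aut_a(D)$ consists of the semi-algebraic automorphisms of
$D$, and these form a group by Theorem~\ref{TS}. We add two elementary lemmas
on degrees.

\begin{Lemma}\label{finite}
A holomorphic function $h$ on a semi-algebraic domain $D$ is Nash if and only
if $\deg h<\infty$.
\end{Lemma}

{\bf Proof.} The real analytic functions on $D$ which are algebraic over
$\C(z,\bar z)$ form a $\C$-algebra closed under conjugation. So $h$ is Nash
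if and only if $Q(z,\bar z,h(z))\equiv0$ for some non-zero complex polynomial
$Q$. This holds if $\deg h<\infty$. Conversely, given $Q$, the holomorphic
function $Q(z,w,h(z))$ on $D\times\C^n$ vanishes for $w=\bar z$, hence
identically. Now fix $w$ with $Q(\cdot,w,\cdot)\ne0$.
\QED

\begin{Lemma}\label{elim}
Let $\Phi(z,y)$ be a polynomial map $\C^n\times\C^m\to\C^m$ with components
of degree at most $d$. Let $\eta$ be a holomorphic germ at $p\in\C^n$ with
$$\Phi(z,\eta(z))\equiv0,\qquad \det\Phi_y(p,\eta(p))\ne0 .$$
Then $\deg\eta\le N:=(k+1)d^k$, where $k=n+m$.
\end{Lemma}

{\bf Proof.} Fix a component $\eta_i$. The linear map
$$A(z,\varepsilon,t)\longmapsto A(z,\Phi(z,y),y_i)$$
takes polynomials of degree $\le N$ in $k+1$ variables to polynomials of
degree $\le dN$ in $k$ variables. Its kernel contains some $A\ne0$, because
$$\binom{dN+k}{k}\le d^k\binom{N+k}{k}<(d^k+1)\binom{N+k}{k}
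=\binom{N+k+1}{k+1}.$$
By the implicit function theorem, the equation $\Phi(z,y)=\varepsilon$ has a
holomorphic solution $y(z,\varepsilon)$ near $(p,0)$ with $y(z,0)=\eta(z)$.
Thus $A(z,\varepsilon,y_i(z,\varepsilon))\equiv0$. Write
$A=\sum_\alpha A_\alpha(z,t)\varepsilon^\alpha$, and choose $\alpha$ with
$A_\alpha\ne0$ and $|\alpha|$ minimal. The coefficient of
$\varepsilon^\alpha$ in the last identity gives
$A_\alpha(z,\eta_i(z))\equiv0$.
\QED

\section{An outline of the proof}

There are two steps. In Sections~\ref{reflection} and~\ref{boundary} we take
one automorphism $f\in\Aut_a(D)$ and continue it across a boundary point.
There $f$ is part of a non-singular solution of a polynomial system, and
Lemma~\ref{elim} gives Theorem~\ref{bound}. In Sections~\ref{definable}
and~\ref{structure} the coefficients of the equations $P_j(z,f_j(z))=0$ serve
as parameters for $f$. Being an automorphism is a first-order condition on
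these parameters, and Theorem~\ref{main} follows.

The boundary point, the auxiliary points and the coefficients of the system
all depend on $f$. We never need to know how, since the degree bound does not
involve them. This is the main saving over \cite{Z1}, where the reflection is
carried out in constructible families, the exceptional parameters are
controlled uniformly, and finitely many base points are found which serve all
automorphisms at once. We also dispense with the separate construction for
$n\ge3$ and with the gluing of branches along strata.

\section{Reflection as one polynomial system}\label{reflection}

Here we prove Webster's theorem with a bound on the degree.

\begin{Prop}\label{local}
Let $n>1$, and let $r(z,\bar z)$, $s(z,\bar z)$ be real polynomials of degree
at most $d$. Let $f$ be a germ of a biholomorphism at a point $p\in\{r=0\}$
which maps $\{r=0\}$ into $\{s=0\}$. Suppose that $dr\ne0$ at $p$, that
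$ds\ne0$ at $f(p)$, and that $\{r=0\}$ has non-degenerate Levi form at $p$.
Then $\deg f\le N(n,d)$.
\end{Prop}

For a polynomial $\rho(z,w)$ on $\C^n\times\C^n$ we regard the gradients
$\rho_z$, $\rho_w$ as rows and put
$$J_\rho:=\det\begin{pmatrix}0&\rho_w\\
\rho_z^{\,T}&(\rho_{z_iw_j})\end{pmatrix}.$$
As is well known, a real hypersurface with defining function
$\rho(z,\bar z)$ has non-degenerate Levi form at $p$ exactly when
$J_\rho(p,\bar p)\ne0$. (The kernel of the matrix corresponds to the kernel
of the Levi form.)

\begin{Lemma}\label{span}
Suppose that $\rho(a,b)=0$ and $J_\rho(a,b)\ne0$.
\begin{enumerate}
\item The map $(\mu,w)\mapsto(\rho(a,w),\,\mu\rho_z(a,w))$ of $\C^{n+1}$ into
itself has invertible differential at $(\mu,b)$ for every $\mu\ne0$.
\item The rows $\rho_z(a,w)$, with $\rho(a,w)=0$ and $w$ in any given
neighborhood of $b$, span $\C^n$. So do the rows $\rho_w(z,b)$, with
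$\rho(z,b)=0$ and $z$ in any given neighborhood of $a$.
\end{enumerate}
\end{Lemma}

{\bf Proof.} The Jacobian determinant in statement~1 is
$\mu^{n-1}J_\rho(a,b)$. The map is therefore open near $(1,b)$, so the rows
$\mu\rho_z(a,w)$ with $\rho(a,w)=0$ fill a neighborhood of $\rho_z(a,b)$.
The hypothesis is symmetric in $z$ and $w$, which gives the last assertion.
\QED

{\bf Proof of Proposition~\ref{local}.} Put $g(w):=\overline{f(\bar w)}$.
The functions $r$ and $s\circ f$ are real analytic defining functions of the
same hypersurface, so they differ by a non-vanishing real analytic factor.
After complexification,
$$s(f(z),g(w))=u(z,w)\,r(z,w)$$
on a neighborhood $\Omega$ of $(p,\bar p)$. Levi-non-degeneracy is invariant
under $f$. We may therefore assume that $u$, $\det f'(z)$, $J_r(z,w)$ and
$J_s(f(z),g(w))$ have no zeros on $\Omega$. On
$H:=\{(z,w)\in\Omega\mid r(z,w)=0\}$ the identity and its derivative in $z$
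read
\begin{equation}\label{refl}
s(f(z),g(w))=0,\qquad s_z(f(z),g(w))=u(z,w)\,r_z(z,w)\,f'(z)^{-1}.
\end{equation}

{\em Choice of points.} By Lemma~\ref{span}, there are $b_1,\dots,b_n$ with
$(p,b_j)\in H$ such that the rows $r_z(p,b_j)$ form a basis of $\C^n$. By the
same lemma, and because $n>1$, there are $a_1,\dots,a_n$ with
$(a_j,b_j)\in H$ such that $r_w(a_j,b_j)$ is not a multiple of the non-zero
row $r_w(p,b_j)$. Complete these two rows to a basis by the rows of an
$(n-2)\times n$ matrix $L_j$.

{\em The system.} Regard $z$ as a parameter, and consider the following
equations, for $j=1,\dots,n$, in the unknowns $\omega_j,y_j,x\in\C^n$ and
$\mu_j\in\C$:
\begin{gather}
r(z,\omega_j)=0,\qquad r(a_j,\omega_j)=0,\qquad L_j(\omega_j-b_j)=0,
\label{A}\\
s(f(a_j),y_j)=0,\qquad
\mu_j\,s_z(f(a_j),y_j)=r_z(a_j,\omega_j)\,f'(a_j)^{-1},\label{B}\\
s(x,y_j)=0.\label{C}
\end{gather}
The map $f$ enters only through the constants $f(a_j)$ and $f'(a_j)$. So we
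have $2n^2+2n$ equations in as many unknowns, and each is polynomial of
degree at most $d$ in $z$ and the unknowns.

{\em A solution.} At $z=p$, $\omega_j=b_j$, equations~(\ref{A}) hold and have
invertible Jacobian matrix in $\omega_j$, by the choice of $a_j$ and $L_j$.
They define a holomorphic germ $\omega_j(z)$ with $\omega_j(p)=b_j$. Set
$$y_j(z):=g(\omega_j(z)),\qquad \mu_j(z):=1/u(a_j,\omega_j(z)),\qquad
x(z):=f(z).$$
Then (\ref{B}) is (\ref{refl}) at the point $(a_j,\omega_j(z))\in H$, and
(\ref{C}) is the first equation of (\ref{refl}) at $(z,\omega_j(z))\in H$.

{\em The solution is non-singular.} Order the unknowns as follows: all
$\omega_j$, then all $(\mu_j,y_j)$, then $x$. The Jacobian matrix of the
system is block triangular. At $z=p$ its diagonal blocks are invertible:
\begin{itemize}
\item for (\ref{A}) with respect to $\omega_j$, as we have just seen;
\item for (\ref{B}) with respect to $(\mu_j,y_j)$, by statement~1 of
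Lemma~\ref{span} applied to $s$ at $(f(a_j),g(b_j))$;
\item for (\ref{C}) with respect to $x$, because by (\ref{refl}) its rows are
$u(p,b_j)\,r_z(p,b_j)\,f'(p)^{-1}$, and the $r_z(p,b_j)$ form a basis.
\end{itemize}
Lemma~\ref{elim}, with $m=2n^2+2n$, now gives $\deg f\le N(n,d)$.
\QED

\begin{Rem}\rm
The system has a simple meaning in terms of the (conjugate) Segre varieties
$Q_a=\{w\mid r(a,w)=0\}$. Equations~(\ref{A}) select a point where the moving
variety $Q_z$ meets the fixed variety $Q_{a_j}$. Equations~(\ref{B}) find the
image of this point from the $1$-jet of $f$ at $a_j$. Equations~(\ref{C})
recover $f(z)$ as the point whose Segre variety passes through the $n$
images.
\end{Rem}

\section{The choice of a boundary point}\label{boundary}

{\bf Proof of Theorem~\ref{bound}.} Let $M$ be an open piece of $\partial D$
around the point $x_0$ of Definition~\ref{levi}, so small that it is a $C^2$
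hypersurface with everywhere non-degenerate Levi form. We shall use twice
that a non-zero holomorphic function on a domain cannot vanish on an open
piece of a real hypersurface. Fix $f\in\Aut_a(D)$.

{\em Continuation.} By Lemma~\ref{finite} and the connectedness of $D$, each
component $f_j$ satisfies $P_j(z,f_j(z))\equiv0$ with $P_j(z,t)$ irreducible.
The leading coefficients and the discriminants of the $P_j$ with respect to
$t$ are non-zero polynomials in $z$. Choose a point of $M$ where none of them
vanishes. On a small connected neighborhood $B$ of this point, the roots of
each $P_j(z,\cdot)$ are holomorphic functions of $z$. We may take $B\cap D$
connected, and then $f_j$ coincides on $B\cap D$ with one of these roots.
Thus $f|_{B\cap D}$ extends to a holomorphic map $F$ on $B$.

Since $\det F'\not\equiv0$, we can pass to a smaller domain $B$, still
meeting $M$, on which $F$ is biholomorphic. For $z\in M\cap B$ we have
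$F(z)\in\overline D$. If $F(z)$ were in $D$, the continuity of $f^{-1}$ would
give $z=f^{-1}(F(z))\in D$. Hence $F(M\cap B)\subset\partial D$.

{\em Defining polynomials.} Let $S\subset\partial D$ be any non-empty $C^2$
hypersurface, and let $\rho$ be a non-zero real polynomial of least degree
vanishing on $S$. Its degree is at most $d$. By minimality, its first
derivatives do not all vanish identically on $S$. So the open part
$S'\subset S$ where $d\rho\ne0$ is non-empty. Near each point of $S'$ the set
$\{\rho=0\}$ is a smooth hypersurface containing $S$, hence equal to $S$.

Apply this to $S=M\cap B$ to obtain a polynomial $r$ and a part $S'$. Apply
it again to $F(S')$ to obtain a polynomial $s$ and a point $p\in S'$ with
$ds\ne0$ at $F(p)$. Proposition~\ref{local} applies to the germ of $F$ at
$p$, and $\deg f=\deg F\le N(n,d)$.
\QED

\section{A first-order definition of $\Aut_a(D)$}\label{definable}

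From now on $D$ is as in Theorem~\ref{main}. We fix $v\in D$ and write
$G:=\Aut_a(D)$ and $N:=N(n,d)$. The graph of a map $f$ is denoted by
$\Gamma_f$.

\begin{Prop}\label{graphs}
The set $\Gamma:=\{(C_v(f),z,f(z))\mid f\in G,\ z\in D\}$ is semi-algebraic.
\end{Prop}

{\bf Proof.} Let $T$ be the finite-dimensional space of $n$-tuples
$P=(P_1,\dots,P_n)$ of polynomials in $(z,t)$ of degree at most $N$. The set
$$X:=\{(P,z,y)\in T\times D\times\C^n\mid
P_j(z,y_j)=0,\ \partial_tP_j(z,y_j)\ne0\ \hbox{ for all } j\}$$
is semi-algebraic. By Theorem~\ref{cell}, it is a union of semi-algebraic
sets $X^1,\dots,X^l$ whose fibres $X^i_P$ over $T$ are connected or empty.
For $I\subset\{1,\dots,l\}$ let $Y^I_P$ be the closure of
$\bigcup_{i\in I}X^i_P$ in $D\times\C^n$.

We claim that the graph of each $f\in G$ is one of the sets $Y^I_P$. Let
$P_j$ be a non-zero polynomial of least degree with $P_j(z,f_j(z))\equiv0$.
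By Theorem~\ref{bound}, $P\in T$. Each $P_j$ involves $t$, so minimality
gives $\partial_tP_j(z,f_j(z))\not\equiv0$. Since $D$ is connected,
$\Gamma_f\cap X_P$ is dense in $\Gamma_f$. This intersection is closed in
$X_P$ because $f$ is continuous. It is open in $X_P$ by the uniqueness part
of the implicit function theorem. Hence it is a union of some of the
connected sets $X^i_P$. Taking closures proves the claim.

For fixed $I$, consider the following condition on
$(P,c)\in T\times(D\times\Gl(n))$:
\begin{quote}
$Y^I_P$ is the graph of a bijection $h\colon D\to D$ such that $h$ and
$h^{-1}$ are complex differentiable at every point and $(h(v),h'(v))=c$.
\end{quote}
Closures and derivatives have $\varepsilon$-$\delta$ definitions, so this
condition is first-order. Any such $h$ is an automorphism with semi-algebraic
graph, hence lies in $G$. By the claim, every element of $G$ arises in this
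way. Therefore $(c,z,y)\in\Gamma$ if and only if, for one of the finitely
many $I$, there is $P\in T$ such that $(P,c)$ satisfies the condition and
$(z,y)\in Y^I_P$. Theorem~\ref{TS} completes the proof.
\QED

\section{The Nash structure on $\Aut_a(D)$}\label{structure}

{\bf Proof of Theorem~\ref{main}.} {\em Closedness.} Let $f^\nu\in G$
converge to $f\in\Aut(D)$, and fix $j$. By Theorem~\ref{bound}, there are
polynomials $P^\nu$ of degree at most $N$, with coefficient vectors of
norm~$1$, such that $P^\nu(z,f^\nu_j(z))\equiv0$. A subsequence converges to
some $P\ne0$, and $P(z,f_j(z))\equiv0$. By Lemma~\ref{finite}, $f\in G$. Thus
$G$ is a closed subgroup of the Lie group $\Aut(D)$, which proves
statement~1.

{\em Existence of the structure.} The Lie group $G$ acts real-analytically on
$D\times\Gl(n)$ by $f\cdot(z,A)=(f(z),f'(z)A)$, and $C_v|_G$ is the orbit map
of $(v,\mathrm{id})$. So it has constant rank. By Theorem~\ref{cartan} it is
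a homeomorphism onto its image, hence a real analytic embedding. The image
$K:=C_v(G)$ is a projection of $\Gamma$, hence semi-algebraic. By
Proposition~\ref{nash}, $K$ is an affine Nash manifold.

Identify $G$ with $K$. The action $K\times D\to D$ is real analytic and has
the semi-algebraic graph $\Gamma$, so it is Nash. The map
$(a,b)\mapsto ab^{-1}$ is real analytic too. Its graph consists of the
triples $(a,b,c)\in K^3$ such that
$$\forall z,z',z''\colon\quad (b,z,z')\in\Gamma\ \land\ (a,z,z'')\in\Gamma
\ \Longrightarrow\ (c,z',z'')\in\Gamma,$$
so it is semi-algebraic. Thus $G$ is an affine Nash group with a Nash action
on $D$, and $C_v$ is a Nash isomorphism onto $K$.

{\em Uniqueness.} Let $G'$ be the group $G$ with any Nash group structure for
which the action on $D$ is Nash. The map $C_v\colon G'\to K$ is obtained by
evaluating the action and its derivative in $z$ at $v$. It is therefore real
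analytic and, by Theorem~\ref{TS}, semi-algebraic. It is also a bijective
homomorphism of second countable Lie groups, so its inverse is real analytic.
By Proposition~\ref{nash}, it is a Nash isomorphism. Hence the structure of
$G'$ is the one constructed above, which proves statement~2. In particular,
this structure does not depend on $v$, and statement~3 follows.
\QED

\end{document}
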